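\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[numbers,sort&compress,square]{natbib}

\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Optimal recall for the folk theorem in repeated games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The folk theorem for discounted repeated games is known to hold approximately when players remember only the last $k$ rounds and have no clock, communication, or public randomization. We determine how large $k$ must be in the worst case and when the approximation can be removed. Every feasible and individually rational payoff at distance at least $\varepsilon$ from the relative boundary of that set is \emph{exactly} the payoff of a subgame perfect equilibrium with recall $O(1/\varepsilon)$, once the discount factor $\delta$ is within a constant multiple of $\varepsilon^{2}$ of one. This holds for any number of players and for mixed minmax levels. In place of full dimensionality, it requires only that the feasible set have dimension at least two, a condition that is also necessary. Equilibrium payoffs with recall $k$ therefore approach the folk-theorem set at rate $O(1/k+\sqrt{1-\delta})$. A trust game shows that the term $1/k$ is optimal for every number of players. We also exhibit an open set of games in which no fixed recall suffices, even with mixed strategies.
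\end{abstract}

\section{Introduction}
How much of the past must people remember in order to sustain a long-run agreement? The folk theorem says that patient players can support any feasible and strictly individually rational payoff in subgame perfect equilibrium \citep{FM86,FM91}, subject to a dimension condition or a suitable definition of individual rationality \citep{ADS94,Wen94,FLT07}. The strategies in its standard proofs may depend on events arbitrarily far in the past. \citet{Aumann81} suggested studying players who recall only a fixed number of recent rounds, a restriction that might reduce this multiplicity of outcomes.

Such players face a basic obstacle: they cannot tell the time. A punishment must eventually end, and the punishers must agree on when. If minmaxing requires them to randomize over all of their actions, then any sequence of recent actions could have come from a punishment. Recognizable patterns can be inserted to mark the time, but each predictable move is an opportunity for the player being punished.

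Several folk theorems with bounded recall are known. One round of recall suffices when action sets are rich enough to encode the history, but it can fail for finite action sets \citep{BCS09}. \citet{MO11} obtain a folk theorem using either calendar time or sufficiently many actions, and \citet{HO09} treat imperfect public monitoring with calendar time. The closest result to ours is due to \citet{BCS16}, who dispense with calendar time, communication, and public randomization in finite games. They show that strictly individually rational payoffs can be approximated by equilibria with bounded recall, assuming full dimensionality when there are three or more players. The recall in their theorem depends on the accuracy of the approximation. To our knowledge, two questions have remained open:
\begin{itemize}
\item How much recall is needed to obtain the folk theorem to within $\varepsilon$?
\item In which games does the folk theorem hold exactly with bounded recall?
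\end{itemize}

We show that the worst-case answer to the first question is $\Theta(1/\varepsilon)$, for every number of players. For the second, among games with a strictly individually rational payoff, all payoffs in the relative interior of the folk-theorem set are attainable exactly if and only if the feasible set has dimension at least two. A single construction gives both positive results, and it needs only $1-\delta$ of order $\varepsilon^{2}$. \citet{HT16} showed that this much patience is needed in the worst case even with unlimited recall.

The construction divides play into blocks. At the start of a block, each player runs lotteries that affect the continuation payoffs of the others but not her own, as in \citep{EV02,Piccione02,HO06}. Within a block, we track a discounted balance, which the next lotteries pay out as a mixture of extreme values. A one-player form of this accounting, with the balance carried as a weight on two extreme points, appears in \citet{DM25}. The main new ingredient is a way of reading block boundaries from recent actions. No sequence of deviations can make a block too short, and any one player can bring a block to an end by altering a bounded expected number of her moves, however long the block is. Local marker rules are familiar from symbolic dynamics \citep{Krieger82} and data compression \citep{BBG10}. The bounded cost of producing a marker is what gives the optimal rate here.

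Section~\ref{sec:background} sets out the model. Section~\ref{sec:main} constructs the boundaries and proves the exact folk theorem (Theorem~\ref{thm:main}). Section~\ref{sec:properties} derives restrictions that bounded recall places on every equilibrium, including the necessity of the dimension condition. Section~\ref{sec:examples} proves the matching lower bound (Theorem~\ref{thm:lower}) and two further lower bounds that hold on open sets of games.

\section{Background and preliminary results}\label{sec:background}

\subsection{Repeated games and recall}
There are $n\geqslant 2$ players. Player $i$ has a finite action set $A_i$ with at least two elements, two of which we label $0$ and $1$. Let $A=\prod_iA_i$. Stage payoffs are given by $u:A\to[0,1]^n$, extended multilinearly to profiles $\alpha$ of independent mixed actions. We assume that no $u_i$ is constant. The game is played in rounds $1,2,\dots$, and payoffs are $(1-\delta)\sum_{t\geqslant1}\delta^{t-1}u(a^t)$, where $\delta\in(0,1)$. Realized actions are observed, but mixed actions are not.

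A strategy profile $\sigma$ assigns a profile of mixed actions, $\sigma(h)$, to each finite history $h$. We write $ha$ for $h$ followed by $a\in A$. ``Equilibrium'' always means subgame perfect equilibrium, with no restriction on the recall of a deviating player.

\begin{definition}
A profile $\sigma$ has \emph{recall $k$} if $\sigma(h)=\sigma(h')$ whenever $h$ and $h'$ have length at least $k$ and end with the same $k$ action profiles. The set of payoffs of equilibria with recall $k$ is denoted $E_k(\delta)$.
\end{definition}

\subsection{Feasible and individually rational payoffs}
Let $V$ be the convex hull of $u(A)$, let $S$ be the linear span of $V-V$, and let $d=\dim S$. All distances are in the maximum norm.

Since we do not assume $d=n$, we use the effective minmax of \citet{FLT07}. Let $J(j)$ be the set of players $l$ with $u_l=\beta u_j+\text{constant}$ for some $\beta\neq0$. Such a player is \emph{aligned} with $j$ if $\beta>0$ and \emph{opposed} to $j$ if $\beta<0$. Let $M_j(\alpha)$ be the largest value of $u_j(a_l,\alpha_{-l})$, where either $l$ is aligned with $j$ and $a_l\in A_l$, or $l$ is opposed to $j$ and $a_l$ is in the support of $\alpha_l$. Define
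\[
\underline v_j=\min_\alpha M_j(\alpha),\qquad V^*=\{v\in V: v_j\geqslant\underline v_j\text{ for all }j\}.
\]
The minimum exists because $M_j$ is lower semicontinuous, and we fix a minimizer $\alpha^j$. If $d=n$, then $J(j)=\{j\}$ and $\underline v_j$ is the usual mixed minmax.

Every equilibrium payoff lies in $V^*$. Indeed, let $m$ be the infimum of $j$'s equilibrium payoffs. In an equilibrium that begins with $\alpha$, the first-round incentives of the players in $J(j)$ imply that $j$ receives at least $(1-\delta)M_j(\alpha)+\delta m$. Hence $m\geqslant\underline v_j$.

\begin{definition}
A payoff $v$ is \emph{$\varepsilon$-interior} if $v+w\in V^*$ for every $w\in S$ with $\|w\|\leqslant\varepsilon$.
\end{definition}

We assume throughout that some $v\in V$ satisfies $v_j>\underline v_j$ for all $j$. Then an $\varepsilon_0$-interior payoff $v^\circ$ exists for some $\varepsilon_0>0$, and every point in the relative interior of $V^*$ is $\varepsilon$-interior for some $\varepsilon>0$. For $v\in V^*$ and $\varepsilon\leqslant\varepsilon_0$, convexity shows that
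\begin{equation}\label{eq:shrink}
v+\frac{\varepsilon}{\varepsilon_0}(v^\circ-v)\quad\text{is $\varepsilon$-interior and within $\varepsilon/\varepsilon_0$ of $v$.}
\end{equation}

\subsection{Balances and payoff paths}
We verify equilibria by the usual recursive argument \citep{APS90}. It is convenient to work with a \emph{balance}, $W(h)$, which records the total payoff owed to each player beyond a target $v$.

\begin{lemma}\label{lem:verify}
Let $v\in\mathbb R^n$, and let $W$ be a bounded function from histories to $\mathbb R^n$. Suppose that, for all $h$, $i$, and $a_i$,
\begin{equation}\label{eq:IC}
\E_{a_{-i}\sim\sigma_{-i}(h)}\big[u_i(a)-v_i+\delta W_i(ha)\big]\leqslant W_i(h),
\end{equation}
with equality when $a_i$ is in the support of $\sigma_i(h)$. Then $\sigma$ is an equilibrium, and its continuation payoff at $h$ is $v+(1-\delta)W(h)$.
\end{lemma}
\begin{proof}
With $U=v+(1-\delta)W$, condition \eqref{eq:IC} reads $\E[(1-\delta)u_i(a)+\delta U_i(ha)]\leqslant U_i(h)$. Iterating, and using the boundedness of $U$, shows that no strategy gives $i$ more than $U_i(h)$ after $h$ and that $\sigma_i$ gives exactly $U_i(h)$.
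\end{proof}

We also need a standard way to follow a feasible payoff using pure actions.

\begin{lemma}\label{lem:path}
For every $w\in V$, there are $a^1,a^2,\ldots\in A$ with $\|\sum_{s=1}^t(u(a^s)-w)\|\leqslant|A|^2$ for all $t$.
\end{lemma}
\begin{proof}
Write $w=\sum_a\lambda_au(a)$ as a convex combination, and let $N_t(a)$ count the uses of $a$ through round $t$. In round $t$, choose a profile maximizing $t\lambda_a-N_{t-1}(a)$. These numbers sum to one, so the maximum is positive. By induction, $t\lambda_a-N_t(a)>-1$ for all $a$ and $t$. Since the latter numbers sum to zero, each is less than $|A|$ in absolute value.
\end{proof}

\section{Equilibria with short recall}\label{sec:main}

\subsection{Keeping time without a clock}
Let $K=\sum_i(|A_i|+1)$, let $T$ be a positive integer, and set $q=KT$. We first identify patterns in a single player's actions that cannot occur often, no matter how she plays.

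\begin{definition}
Player $i$ gives a \emph{periodic cue} in round $t>2q$ if
\[
a_i^s=a_i^{s-q}\quad\text{for }t-q\leqslant s<t,\qquad\text{and}\qquad a_i^t\neq a_i^{t-q}.
\]
For $b\in A_i$, let $\rho_s$ be the length of her run of consecutive $b$'s ending in round $s$, truncated at $q$. She gives a \emph{$b$-cue} in round $t\geqslant3q$ if
\[
\rho_{t-q}>\rho_s\quad\text{for all }s\in[t-2q,t]\text{ with }s\neq t-q.
\]
A \emph{boundary} is either round $0$ or a round that contains a cue while the preceding $T-1$ rounds contain none. A \emph{block} consists of the rounds after one boundary, up to and including the next boundary if there is one.
\end{definition}

\begin{lemma}\label{lem:boundaries}
The following hold along every sequence of action profiles.
\begin{enumerate}
\item[(a)] Every block has at least $T$ rounds.
\item[(b)] A block does not continue past a cue given in its $q$th round or later.
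\item[(c)] Whether a round $t\geqslant4q$ is a boundary is determined by the last $4q$ profiles, through a rule that does not involve $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) follow from the definition, since there is no cue in the first $2q$ rounds and each cue depends on at most $3q$ rounds.

For (b), we claim that two cues of the same type by the same player are more than $q$ rounds apart. Let $t<t'\leqslant t+q$. A periodic cue at $t'$ requires $a_i^t=a_i^{t-q}$, which excludes one at $t$. Two $b$-cues at $t$ and $t'$ would give both $\rho_{t-q}>\rho_{t'-q}$ and the reverse inequality. This proves the claim, so any $q$ consecutive rounds contain at most $K$ cues.

Starting from a cue in round $t$, step back to the previous round with a cue for as long as that round is fewer than $T$ rounds earlier. If $K$ steps were possible, there would be $K+1$ cues within $K(T-1)+1\leqslant q$ consecutive rounds. The process therefore stops at a boundary in $(t-q,t]$, which gives (b).
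\end{proof}

A punisher who should be playing a fixed mixed action must be able to give a cue cheaply. Simply writing out an unusually long run would cost about $\log q$ predictable moves. She can do better by waiting for most of the run to appear by chance, and accepting shorter pieces as a deadline approaches.

\begin{lemma}\label{lem:cue}
Fix a mixed action $\alpha_i$. There is a constant $B$ such that, for all large $q$, player $i$ has a rule for $4q$ rounds, depending only on her own actions since the rule began, with the following properties.
\begin{enumerate}
\item[(a)] In each round, she either draws from $\alpha_i$ or \emph{intervenes} by playing a specified pure action.
\item[(b)] The expected number of interventions is at most $B$.
\item[(c)] Every sequence of actions consistent with the rule gives a cue in one of its rounds $2q+1,\dots,4q$.
\end{enumerate}
\end{lemma}
\begin{proof}
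If $\alpha_i$ is pure, she intervenes only in round $2q+1$, where she plays a different action. This gives a periodic cue.

Otherwise, choose $b$ with $p=\alpha_i(b)\in(0,1)$ and an action $b'\neq b$. Let $r$ be the least integer with $p^r\leqslant1/q$, so that $p^{-r}<q/p$. Take $q$ large enough that $2\leqslant r\leqslant q/4$. The \emph{current run} is the number of consecutive $b$'s that she has just played under the rule. To \emph{guard} is to play $b'$ if the current run is at least $r-1$, and to draw from $\alpha_i$ otherwise.

She guards for $2q$ rounds. She then passes through stages $m=1,\dots,r$, where stage $m$ allows
\[
\tau_m=\Big\lceil\tfrac12(1-\sqrt p)\,q\,p^{m/2}\Big\rceil
\]
draws from $\alpha_i$. Before each draw in stage $m$, she checks whether the current run is at least $r-m$. If it is, she leaves the stages, plays $b$ until the run has length $r$, and guards in all remaining rounds. The check succeeds immediately in stage $r$.

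Since $\sum_{m<r}\tau_m+r\leqslant q/2+2r\leqslant q$, the run is completed in a round $t^*\in(2q,3q]$. No other round of the rule ends a run of $r$ consecutive $b$'s played under the rule. She therefore gives a $b$-cue in round $t^*+q$.

It remains to prove (b). Except in round $t^*+1$, an intervention while guarding requires the preceding $r-1$ actions to be draws from $\alpha_i$ that all equal $b$. Guarding thus contributes at most $1+4qp^{r-1}\leqslant1+4/p$ in expectation.

The expected number of independent draws needed to obtain $r-m$ consecutive $b$'s is at most $p^{m-r}/(1-p)$. By Markov's inequality, the probability that stage $m<r$ is reached and passes without a successful check is at most
\[
\frac{p^{m-r}}{(1-p)\tau_m}\leqslant\frac{2p^{m/2-1}}{(1-p)(1-\sqrt p)}.
\]
A completion begun in stage $m+1$ takes at most $m+1$ interventions. The expected number of interventions used for completion is therefore at most
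\[
1+\sum_{m\geqslant1}\frac{2(m+1)p^{m/2-1}}{(1-p)(1-\sqrt p)},
\]
which is finite and independent of $q$.
\end{proof}

\subsection{Lotteries run by indifferent players}\label{sec:geometry}
Assume that $d\geqslant2$. Player $i$ is indifferent to changes of the balance within $S_i=\{w\in S:w_i=0\}$, which is a hyperplane in $S$. We have $S_l=S_j$ exactly when $l\in J(j)$. Since $\bigcap_iS_i=\{0\}$ and $d\geqslant2$, for each $j$ we can fix a player $\kappa(j)\notin J(j)$. She will keep time while $j$ is punished. It also follows that $S=\sum_iS_i$, so we can fix linear maps $\pi^i:S\to S_i$ whose sum is the identity.

Choose a basis $e^{i,1},\dots,e^{i,d-1}$ of each $S_i$, scaled so that $\sum_{i,m}\|e^{i,m}\|\leqslant1$, and let
\[
P_i=\Big\{\sum_{m}\xi_me^{i,m}:|\xi_m|\leqslant1\Big\},\qquad Z=\sum_iP_i.
\]
Then $P_i$ and $Z$ are convex neighborhoods of $0$ in $S_i$ and $S$, respectively, and $Z$ lies in the unit ball. Let $z^{j,i}$ minimize the $j$th coordinate over $P_i$, with $z^{j,j}=0$, and put $z^j=\sum_iz^{j,i}$ and $\mu_j=-z^j_j>0$. Thus,
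\begin{equation}\label{eq:face}
\min_{z\in Z}z_j=-\mu_j\qquad\text{and}\qquad z^j+P_j\subseteq Z.
\end{equation}
For $\kappa=\kappa(j)$, the $\kappa$th coordinate takes negative values on $P_j$, so \eqref{eq:face} gives $z^j_\kappa>-\mu_\kappa$. We can therefore fix $\theta\in(0,1)$ such that
\begin{equation}\label{eq:theta}
z^j_{\kappa(j)}>-\theta\mu_{\kappa(j)}\quad\text{for every }j.
\end{equation}
All of these objects depend only on the stage game.

\subsection{An exact folk theorem}
Combining the boundaries with these lotteries gives our main result.

\begin{theorem}\label{thm:main}
Suppose that $d\geqslant2$. There is a constant $C$, depending only on the stage game, with the following property. If $v$ is $\varepsilon$-interior, $k\geqslant C/\varepsilon$, and $1-\delta\leqslant\varepsilon^2/C$, then $v\in E_k(\delta)$. The equilibrium can be chosen so that its continuation payoff after every history is within $C(1-\delta)/\varepsilon$ of $v$.
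\end{theorem}

Each block opens with a balance in $LZ$, where $L$ is of order $1/\varepsilon$. The players first pay out this balance by lottery, after which it can be forgotten. They then follow a path that moves the balance toward the inside of $LZ$ at a rate of order $\varepsilon$. Over $T$ rounds, this drift absorbs the bounded costs of the lottery, of one deviation, and of a cue. A final phase handles a timekeeper who abandons her rule.

\begin{proof}
Note that $\varepsilon\leqslant1$. Set
\[
T=\lceil c_2/\varepsilon\rceil,\qquad q=KT,\qquad L=c_3q,
\]
and assume that $1-\delta\leqslant1/(qL)$. The constants $c_2$ and $c_3$ will be taken large. In particular, $c_3\geqslant3$, $T\geqslant d$, and Lemma~\ref{lem:cue} applies to each mixed action $\alpha^j_{\kappa(j)}$. Constants in $O(\cdot)$ depend only on the stage game, and not on $c_2$, $c_3$, $\varepsilon$, $v$, or $\delta$.

For $s\leqslant7q$, we have $\delta^{-s}=1+O(1/L)$. Consequently, if $\delta X_{s+1}=X_s+\zeta_s$ with $X_0=O(L)$ and $\zeta_s=O(1)$, then
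\begin{equation}\label{eq:discount}
X_s=X_0+\zeta_0+\dots+\zeta_{s-1}+O(1)\qquad(s\leqslant7q).
\end{equation}

We define $\sigma$ and an $S$-valued balance $W$ block by block, starting with balance $0$ at the empty history. Below, $t$ is the number of rounds played in the current block, and $a^1,\dots,a^t$ are their profiles. The formulas for $W(ha)$ apply whether or not the block ends at $ha$. If it does, then $W(ha)$ is its \emph{closing balance}, the current phase is abandoned, and the next block opens with that balance. Assuming that a block opens with a balance in $LZ$, we verify \eqref{eq:IC} in each phase and show that the closing balance is again in $LZ$.

\medskip\noindent\emph{Phase 1: announcement.}
Using a fixed selection, write the opening balance as $L\sum_{i,m}\xi_{i,m}e^{i,m}$ with $|\xi_{i,m}|\leqslant1$. In round $m=1,\dots,d-1$ of the block, player $i$ plays $1$ with probability $(1+\xi_{i,m})/2$ and plays $0$ otherwise. Put $x_{i,m}=1$ if she plays $1$, and $x_{i,m}=-1$ if she plays any other action. Let $z(h)\in Z$ be obtained from $\sum_{i,m}\xi_{i,m}e^{i,m}$ by replacing $\xi_{i,m}$ with $x_{i,m}$ for all $m\leqslant t$. Define
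\begin{equation}\label{eq:Wcoop}
W(h)=\delta^{-t}\Big(Lz(h)+\sum_{s=1}^t\delta^{s-1}\big(v-u(a^s)\big)\Big).
\end{equation}
This agrees with the opening balance at $t=0$, and
\[
u(a)-v+\delta W(ha)=W(h)+\delta^{-t}L\big(z(ha)-z(h)\big).
\]
Player $i$'s announcement does not change the $i$th coordinate of $z$, and the changes due to the other players have mean zero. Hence \eqref{eq:IC} holds with equality for all actions. No block ends in this phase, since $T\geqslant d$.

\medskip\noindent\emph{Phase 2: cooperation.}
The vector $z=\sum_{i,m}x_{i,m}e^{i,m}$ is now determined by the actions in the current block, and $v+\varepsilon z\in V$. The players follow the first $q$ terms of the sequence that Lemma~\ref{lem:path} gives for $v+\varepsilon z$. They repeat these $q$ terms once, and then play the first term again with player $1$'s action changed. If no one deviates, the last move is a periodic cue, so the block has ended by then. This phase is therefore over by $t=d+2q\leqslant3q$.

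As long as no one deviates, define $W$ by \eqref{eq:Wcoop}. Conforming gives equality in \eqref{eq:IC}. By Lemma~\ref{lem:path} and \eqref{eq:discount},
\begin{equation}\label{eq:drift}
W(h)=(L-\varepsilon t)z+O(1).
\end{equation}
If the block closes at $h$, then $\varepsilon t\geqslant c_2$. For large $c_2$, the error in \eqref{eq:drift}, which lies in $S$, belongs to $\varepsilon tZ$. Thus $W(h)\in(L-\varepsilon t)Z+\varepsilon tZ=LZ$.

Suppose instead that the profile $a$ in round $t_0$ of the block is the first to depart from the path. Let $j$ be the deviator with the lowest index. We set
\begin{equation}\label{eq:start}
W(ha)=(L-\varepsilon t_0+c_1)z^j
\end{equation}
and begin to punish $j$. Since $\delta\geqslant1/2$ and $(1-\delta)L\leqslant1$,
\[
u_j(a)-v_j+\delta W_j(ha)\leqslant-\mu_j(L-\varepsilon t_0)+2-\mu_jc_1/2.
\]
On the other hand, \eqref{eq:face} and \eqref{eq:drift} give $W_j(h)\geqslant-\mu_j(L-\varepsilon t_0)-O(1)$. We fix $c_1$, depending only on the stage game, so that \eqref{eq:IC} holds for every such deviation.

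\medskip\noindent\emph{Phase 3: punishment of $j$.}
Write $J=J(j)$ and $\kappa=\kappa(j)$. Player $\kappa$ follows the rule of Lemma~\ref{lem:cue} for $\alpha^j_\kappa$, and every other player $i$ plays $\alpha^j_i$. If $\kappa$ takes an action to which her rule gives probability zero, play moves to Phase~4. Otherwise, the punishment continues, and the block ends within $4q$ rounds by Lemmas~\ref{lem:boundaries} and~\ref{lem:cue}.

Let $\alpha=\sigma(h)$ be the current prescription. It ranges over a finite set that depends only on the stage game. Put $M=M_j(\alpha)$ and $g(h)=M-\underline v_j$. Then $g(h)\in[0,1]$, and $g(h)=0$ unless $\kappa$ is intervening. Let $G(h)$ be the expected discounted sum of $g$ over the remaining rounds of her rule, computed as though the rule ran for all $4q$ rounds. Both $g$ and $G$ depend only on her own actions during the punishment. We have $0\leqslant G\leqslant4q$, and
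\begin{equation}\label{eq:G}
G(h)=g(h)+\delta\,\E_{a_\kappa\sim\alpha_\kappa}G(ha).
\end{equation}
At the start of the punishment, $G=O(1)$ by Lemma~\ref{lem:cue}(b).

The players in $J$ need a common nonnegative reward that gives each of them the right incentives \citep[compare][]{FLT07}. Let $\bar R=M-u_j(\alpha)\geqslant0$ and, for $l\in J$, let $R_l(a_l)=\max\{0,M-u_j(a_l,\alpha_{-l})\}$. By the definition of $M$, the mean of $R_l$ under $\alpha_l$ is $\bar R$. Define
\[
R(a)=\begin{cases}\bar R\prod_{l\in J}\big(R_l(a_l)/\bar R\big)&\bar R>0,\\[2pt] \sum_{l\in J}R_l(a_l)&\bar R=0.\end{cases}
\]
Then $0\leqslant R(a)=O(1)$. When $a_i$ is fixed and the others follow $\alpha$, the mean of $R(a)$ is $R_i(a_i)$ for $i\in J$ and $\bar R$ for $i\notin J$.

Fix $f\in S_\kappa$ with $f_j=1$ and, for each $l\notin J$, fix $f^l\in S_j$ with $f^l_l=1$. These vectors exist because $S_l\neq S_j$ for $l\notin J$. We set $W(h)=Y(h)+G(h)f$, where the initial value of $Y$ is determined by \eqref{eq:start} and
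\begin{equation}\label{eq:Y}
\delta Y(ha)=Y(h)+v-u(\alpha)+\big(g(h)+R(a)-\bar R\big)f+\sum_{l\notin J}\big(u_l(\alpha)-u_l(a_l,\alpha_{-l})\big)f^l.
\end{equation}

To check incentives, fix $a_i$, with $a_i$ in the support of $\alpha_i$ if $i=\kappa$. The terms involving $g$ and $G$ contribute $G(h)f_i$ to the left side of \eqref{eq:IC}. This follows from \eqref{eq:G} if $i\neq\kappa$, and from $f_\kappa=0$ if $i=\kappa$. In the last sum of \eqref{eq:Y}, each term with $l\neq i$ has mean zero. If $i\notin J$, then $R(a)-\bar R$ also has mean zero, and the term $l=i$ cancels the effect of $a_i$ on the stage payoff. So \eqref{eq:IC} is an equality. If $i\in J$, with $u_i=\beta u_j+\text{constant}$, then $f_i=\beta$, and the left side of \eqref{eq:IC} minus the right side is
\[
\beta\big(u_j(a_i,\alpha_{-i})-u_j(\alpha)+R_i(a_i)-\bar R\big)=\beta\max\{0,u_j(a_i,\alpha_{-i})-M\}.
\]
This is zero if $\beta>0$ or if $a_i$ is in the support of $\alpha_i$, and it is nonpositive otherwise.

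For the closing balance, note that $v+\varepsilon z^j\in V^*$ gives $v_j-\underline v_j\geqslant\varepsilon\mu_j$. The $j$th coordinate of \eqref{eq:Y} therefore satisfies
\[
\delta Y_j(ha)=Y_j(h)+v_j-\underline v_j+R(a)\geqslant Y_j(h)+\varepsilon\mu_j.
\]
Since $G$ starts at $O(1)$ and stays in $[0,4q]$, \eqref{eq:discount} and \eqref{eq:start} show that, from the start of the punishment onward,
\begin{equation}\label{eq:punish}
W_j(h)\geqslant-\mu_j(L-\varepsilon t)-O(1)\qquad\text{and}\qquad W(h)=Lz^j+O(q).
\end{equation}
Suppose that the block closes at $h$, possibly with $t=t_0$, and put $\lambda=-W_j(h)/\mu_j$. For large $c_2$, the first estimate gives $\lambda\leqslant L$. The second gives $\lambda=L+O(q)$ and shows that $W(h)-\lambda z^j$ is a vector of size $O(q)$ in $S_j$. For large $c_3$, we have $\lambda\geqslant L/2$, and this vector belongs to $\lambda P_j$. By \eqref{eq:face}, $W(h)\in\lambda Z\subseteq LZ$.

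Finally, if $\kappa$ takes an action outside the support of $\alpha_\kappa$, we set $W(ha)=\theta Lz^\kappa$ instead of using \eqref{eq:Y}. The left side of \eqref{eq:IC} for $\kappa$ is then at most $2-\theta\mu_\kappa L$. By \eqref{eq:theta} and \eqref{eq:punish}, this is less than $W_\kappa(h)$ when $c_3$ is large.

\medskip\noindent\emph{Phase 4: recovery.}
Let $y$ be the word consisting of $2q$ zeros followed by a one. Let $m_i(h)$ be the length of the longest suffix of player $i$'s actions in this phase that is a prefix of $y$. If $m_i(h)=2q+1$, then she has just given a periodic cue and the block has ended. While the block continues, player $i$ plays letter number $m_i(h)+1$ of $y$. Doing so increases $m_i$ by exactly one.

We split the balance into accounts, $W(h)=\sum_iX^i(h)$, with $X^i(h)\in S_i$. Writing $m=m_i(h)$, define
\[
X^i(h)=\delta^{-m}\Big(X^i_0+\sum_{s=1}^m\delta^{s-1}\pi^i\big(v-u(a^{t-m+s})\big)\Big),
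\]
where $X^i_0=\theta Lz^{\kappa,i}$ if $m$ equals the number of rounds played in this phase, and $X^i_0=0$ otherwise. The accounts initially sum to $\theta Lz^\kappa$, as required.

Whenever player $i$ conforms, $\delta X^i(ha)=X^i(h)+\pi^i(v-u(a))$, whatever the others do. A deviation by player $l$ can disturb this recursion only for $X^l$, whose $l$th coordinate is always zero. So, if everyone other than $l$ conforms,
\[
\delta W_l(ha)=\sum_{i\neq l}\Big(X^i(h)+\pi^i\big(v-u(a)\big)\Big)_l=W_l(h)+v_l-u_l(a).
\]
Thus \eqref{eq:IC} holds with equality for all actions. By \eqref{eq:discount}, $X^i(h)$ is within $O(q)$ of a point of $\theta LP_i$. For large $c_3$, it lies in $LP_i$, and hence $W(h)\in LZ$ throughout this phase.

\medskip\noindent\emph{Payoffs and recall.}
Each requirement on $c_2$ or $c_3$ was a lower bound depending only on the stage game, so we can fix both. We have now defined $\sigma$ and $W$ at every history, with $W=O(L)$. By Lemma~\ref{lem:verify}, $\sigma$ is an equilibrium with payoff exactly $v$, and all continuation payoffs are within $O((1-\delta)L)$ of $v$.

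After Phase~1, the prescription and the balance depend only on the profiles in the current block. Phase~4 begins by $t=7q$ if it begins at all. Hence a block with $t>10q$ has been in Phase~4 for more than $2q+1$ rounds. In that case every $X^i_0$ is zero, and the prescription and the balance depend only on the last $2q+1$ profiles. During Phase~1, the prescription depends only on $t<d$ and on the closing balance of the preceding block, to which the same observations apply.

At a history of length at least $16q$, the prescription is therefore determined by the profiles and boundaries in the last $11q+1$ rounds. By Lemma~\ref{lem:boundaries}(c), $\sigma$ has recall $16q$. Both $q$ and $L$ are at most a constant multiple of $1/\varepsilon$, which proves the theorem.
\end{proof}

To measure what is lost through limited recall and impatience, let
\[
D(k,\delta)=\sup_{v\in V^*}\ \inf_{w\in E_k(\delta)}\|v-w\|.
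\]
Since $E_k(\delta)\subseteq V^*$, this is the Hausdorff distance between the two sets.

\begin{corollary}\label{cor:rate}
If $d\geqslant2$, then $D(k,\delta)=O\big(1/k+\sqrt{1-\delta}\big)$.
\end{corollary}
\begin{proof}
Let $\varepsilon=\max\{C/k,\sqrt{C(1-\delta)}\}$. If $\varepsilon\leqslant\varepsilon_0$, then \eqref{eq:shrink} and Theorem~\ref{thm:main} give $D(k,\delta)\leqslant\varepsilon/\varepsilon_0$. Otherwise, the same bound holds because $E_k(\delta)$ contains a stage-game Nash payoff and $V\subseteq[0,1]^n$.
\end{proof}

\section{Properties of bounded-recall equilibria}\label{sec:properties}

\subsection{One-dimensional games}
When $d=1$, no player can move another's payoff without moving her own, so the lotteries of Section~\ref{sec:geometry} are unavailable. In fact, no construction can give an exact folk theorem in this case.

\begin{proposition}\label{prop:one}
If $d=1$, then $E_k(\delta)$ is finite for every $k$ and $\delta$.
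\end{proposition}
\begin{proof}
Profiles with recall $k$ form a finite product of simplices, one for each player and each history of length at most $k$. Player $1$'s payoff, $U_1$, is the discounted value of a finite Markov chain. It is therefore a rational function with no poles on this product. Every other player's payoff is an affine function of $U_1$ with nonzero slope.

An equilibrium lies in the relative interior of some face of the product. Each player's first-order conditions say that the derivative of $U_1$ vanishes in her own directions along that face. Together, these directions span the face, so the equilibrium is a critical point of the restriction of $U_1$. The set of critical values is semialgebraic and, by Sard's theorem, has measure zero. It is thus finite, and there are finitely many faces.
\end{proof}

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item[(a)] For every $v$ in the relative interior of $V^*$, there is a $k$ such that $v\in E_k(\delta)$ for all $\delta$ sufficiently close to one.
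\item[(b)] $d\geqslant2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a). If $d=1$, then $V^*$ is a nondegenerate segment, while the union of $E_k(\delta)$ over all $k$ and all rational $\delta$ is countable.
\end{proof}

\subsection{Long runs of a favorite outcome}
With recall $k$, all histories that end with $k$ copies of a profile $a^*$ have the same prescription and the same continuation payoff. We call these histories the \emph{steady state} of $a^*$. A player who is willing to leave the steady state of her favorite profile must already be losing on the order of $1/k$.

\begin{lemma}\label{lem:steady}
Suppose that $u_i(a)\leqslant u_i(a^*)-\gamma$ for all $a\neq a^*$, where $\gamma>0$, and that $1-\delta\leqslant1/(2k)$. Consider an equilibrium with recall $k$ in which either
\begin{enumerate}
\item[(a)] $a^*$ is almost surely never played $k+1$ times in a row, or
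\item[(b)] in the steady state of $a^*$, player $i$ gives positive probability to some $b\neq a_i^*$.
\end{enumerate}
Then her payoff is at most $u_i(a^*)-\gamma/(4k)$.
\end{lemma}
\begin{proof}
In case (a), each successive group of $k+1$ rounds contains a profile other than $a^*$. Since $\delta^k\geqslant1/2$, her loss relative to $u_i(a^*)$ is at least
\[
\frac{\gamma(1-\delta)\delta^k}{1-\delta^{k+1}}\geqslant\frac{\gamma\delta^k}{k+1}\geqslant\frac{\gamma}{4k}.
\]
In case (b), let her play $b$ with certainty in the steady state and follow the equilibrium elsewhere. She uses only actions in the support of her equilibrium strategy, so her payoff is unchanged. Now $a^*$ is never played $k+1$ times in a row, and the same calculation applies.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{A trust game}
Player $1$ is a trustee who chooses to \emph{keep} or \emph{return}. Each of the other $n-1$ players chooses whether to \emph{invest}. Let $\varphi$ be the fraction of them who do. The trustee receives $\varphi$ if he keeps and $0$ if he returns. Player $i\geqslant2$ receives $\varphi$ if she invests and the trustee returns, and $0$ otherwise.

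All minmax payoffs are zero. The feasible set contains the origin and a positive multiple of each unit vector. Hence $d=n$, and our standing assumptions hold.

\begin{theorem}\label{thm:lower}
In the $n$-player trust game, for every $k\geqslant1$ and every $\delta\in(0,1)$,
\[
D(k,\delta)\geqslant\frac{1}{4(n-1)k}.
\]
\end{theorem}
\begin{proof}
Let $a^*$ be the profile in which everyone invests and the trustee returns, so that $u(a^*)=(0,1,\dots,1)\in V^*$. Fix an equilibrium with recall $k$ and payoff $w$. We bound $\|w-u(a^*)\|$ from below.

Suppose first that $1-\delta\leqslant1/(2k)$. Lemma~\ref{lem:steady} applies to each investor with $\gamma=1/(n-1)$. If some investor declines to invest with positive probability in the steady state of $a^*$, then case (b) gives the bound. Otherwise, everyone invests there. If the trustee returned with positive probability, his continuation payoff $U_1$ in the steady state would satisfy $U_1=\delta U_1$ and would be zero. But keeping earns at least $1-\delta$. So he keeps with certainty, and case (a) gives the bound.

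Now suppose that $1-\delta>1/(2k)$, and let $\bar\varphi$ be the expected value of $\varphi$ in the first round. The trustee can keep in that round, so $w_1\geqslant(1-\delta)\bar\varphi$. Also, $1-w_2\geqslant(1-\delta)(1-\bar\varphi)$. One of these quantities is at least $(1-\delta)/2>1/(4k)$.
\end{proof}

\subsection{Games with a common best outcome}
The trust game involves a tie, since returning gives the trustee exactly his minmax payoff. No tie is needed if we ask that continuation payoffs stay near the target, as they do in Theorem~\ref{thm:main}. Consider games with $d=n$ in which one profile, $a^*$, is strictly best for every player. They form an open set that includes the stag hunt.

\begin{proposition}
For each such game, there is a $c>0$ with the following property. For every $\varepsilon\leqslant\varepsilon_0$, there is an $\varepsilon$-interior payoff $v$ such that, if $k<c/\varepsilon$ and $1-\delta\leqslant1/(2k)$, no equilibrium with recall $k$ has all of its on-path continuation payoffs within $\varepsilon/2$ of $v$.
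\end{proposition}
\begin{proof}
Choose $\gamma>0$ as in Lemma~\ref{lem:steady}, valid for all players. Applying \eqref{eq:shrink} to $u(a^*)$ gives an $\varepsilon$-interior $v$ with $\varepsilon\leqslant\|v-u(a^*)\|\leqslant\varepsilon/\varepsilon_0$. In an equilibrium of the stated kind, no on-path continuation payoff equals $u(a^*)$. So either the steady state of $a^*$ is never reached, or some player leaves it with positive probability. Lemma~\ref{lem:steady} then gives $\gamma/(4k)\leqslant\varepsilon(1/\varepsilon_0+1/2)$, which bounds $k$ below by a constant multiple of $1/\varepsilon$.
\end{proof}

\subsection{Games with costly mixed punishments}
Even without a restriction on continuation payoffs, the need for unbounded recall survives perturbation. Consider the open set of $2\times2$ games satisfying
\begin{align*}
\min\{u_1(0,0),u_1(1,1)\}&>\max\{u_1(0,1),u_1(1,0)\},\\
u_2(0,0)>u_2(1,0)&>\max\{u_2(0,1),u_2(1,1)\}.
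\end{align*}
Here $d=2$ and $\underline v_2=u_2(1,0)$. Moreover, $u_1(1,0)<\underline v_1<u_1(0,0)$, so the segment from $u(1,0)$ to $u(0,0)$ contains a point of $V^*$ with first coordinate $\underline v_1$. To minmax player $1$, player $2$ must sometimes use her dominated action, $1$.

\begin{proposition}\label{prop:open}
For each such game, there is a $c>0$ such that $D(k,\delta)\geqslant c^k$ for all $k\geqslant1$ and $\delta\geqslant1/2$.
\end{proposition}
\begin{proof}
The zero-sum game with payoff $u_1$ has unique optimal strategies, and both are fully mixed. Let $\alpha_1^*$ be that of player $1$. Choose $p,\gamma\in(0,1)$ with two properties. First, $\alpha_1^*$ gives each action probability at least $p$. Second, player $1$ can earn at least $\underline v_1+\gamma$ whenever player $2$ gives some action probability less than $p$. Call a round in which she does so \emph{exposed}.

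In an equilibrium with recall $k$, there is a word in $A^k$ after which player $2$ plays $0$ with certainty. Otherwise, playing $1$ forever after round $k$ would be optimal for her, although it yields less than $\underline v_2$.

Let player $1$ use a stage-game best reply in exposed rounds and $\alpha_1^*$ in all others. In an unexposed round, every profile then has probability at least $p^2$. From any history, with probability at least $p^{2k}$, play follows the word above until an exposed round occurs, which takes at most $k+1$ rounds. His equilibrium payoff is therefore at least
\[
\underline v_1+\frac{\gamma p^{2k}\delta^k}{k+1}\geqslant\underline v_1+(\gamma p^2/4)^k.\qedhere
\]
\end{proof}

\section{Discussion}
Bounded recall preserves the exact folk theorem whenever the feasible set has dimension at least two, and the loss from recalling only $k$ rounds is $O(1/k+\sqrt{1-\delta})$. Neither term can be improved over all such games. Theorem~\ref{thm:lower} shows this for the first term, and the lower bound of \citet{HT16} for unrestricted strategies shows it for the second. Thus, recall of the order of the square root of the effective horizon, $1/(1-\delta)$, already achieves the worst-case rate available with perfect recall.

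Our equilibria rely on randomization and indifference. Some randomization is unavoidable for exactness, since there are only countably many pure profiles with bounded recall. In contrast, the approximate equilibria of \citet{BCS16} are pure for payoffs above the pure minmax, and those of \citet{MO11} are essentially strict. We do not determine the recall needed under these further requirements.

The rate $1/k$ is a worst-case statement, and particular games may allow faster convergence. Proposition~\ref{prop:open} shows that convergence is at best exponential on an open set of games, while the proof of Theorem~\ref{thm:lower} uses a tie in payoffs. Whether recall of order $\log(1/\varepsilon)$ suffices for generic games, when early lotteries may send play to very different long-run outcomes, remains open.

\end{document}
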